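\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SV}{\mathrm{SV}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfd}{\mathbf{d}}
\DeclareMathOperator{\codim}{codim}

\title[Non-defectivity of Segre-Veronese varieties: a short proof]{A short proof of the non-defectivity of Segre-Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abo, Brambilla, Galuppi and Oneto, and independently Ballico, showed that a Segre-Veronese variety with at least three factors, all embedded in degree at least three, has no defective secant variety. We give a short proof by a single induction on the dimension. It assumes no earlier non-defectivity result, not even the case of two factors.
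\end{abstract}

\maketitle

\section{Introduction}

The points of a \emph{Segre-Veronese variety} are the partially symmetric tensors of rank one, and the points of its $m$-th secant variety are the limits of sums of $m$ such tensors. Counting parameters predicts the dimension of each secant variety, and the variety is \emph{defective} when one of these predictions fails. Knowing that this does not happen determines, in particular, the rank of a general tensor.

For one factor, the defective cases were listed by J.~Alexander and A.~Hirschowitz \cite{AH}, who developed the differential Horace method for this purpose. Products of several factors were studied by M.~V.~Catalisano, A.~V.~Geramita and A.~Gimigliano \cite{CGG}, and products of lines were settled by A.~Laface and E.~Postinghel \cite{LP}. For two factors of degree at least three, H.~Abo and M.~C.~Brambilla \cite{AB} reduced non-defectivity to three bidegrees. F.~Galuppi and A.~Oneto \cite{GO} solved these by colliding fat points, with initial cases checked by computer.

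In another direction, A.~Taveira Blomenhofer and A.~Casarotti \cite{BC} confined the defective secant varieties to a short interval of values of $m$. Their tool is a \emph{stationarity lemma}, which builds on arguments of B.~\AA dlandsvik \cite{Ad} and G.~Nenashev \cite{Ne}.

Let $\bfn=(n_1,\dots,n_k)$ and $\bfd=(d_1,\dots,d_k)$ have positive integer entries, and let $\SV_\bfn^\bfd$ be the image of $\bbP^\bfn=\bbP^{n_1}\times\dots\times\bbP^{n_k}$ under the forms of multidegree $\bfd$. The subject of this paper is the following theorem of H.~Abo, M.~C.~Brambilla, F.~Galuppi and A.~Oneto \cite[Theorem~1.1]{ABGO}. It was found independently by E.~Ballico \cite{Ba24}, who also allows degree two outside two factors of largest dimension.

\begin{theorem}\label{thm:main}
If $k\ge3$ and $d_i\ge3$ for every $i$, then $\SV_\bfn^\bfd$ is not defective.
\end{theorem}

The proof in \cite{ABGO} is an induction on the number of factors, on a dimension and on a degree. It starts from the two-factor theorem \cite{GO}, from \cite{LP}, and from Ballico's theorem on products with a line \cite{Ba25}. Its inductive step uses \cite[Theorem~1.1]{AB}, the bound of \cite{BC} and several explicit polynomial estimates. The proof in Section~\ref{sec:proof} is one induction on $\dim\bbP^\bfn$, and the only result on secant varieties that it quotes is Terracini's lemma.

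We keep from \cite{ABGO} the idea of combining the Horace method with stationarity. A Horace step along a divisor $H$ leaves a problem on $H$, which is solved by induction, and a residual problem in lower degree. The residual problem involves double points of $H$ as well as general double points of $\bbP^\bfn$. Our new ingredient, in Section~\ref{sec:stationarity}, is a stationarity lemma for both kinds of points at once. It solves the residual problem directly, so no induction on the degree is needed. We then take $H$ in a \emph{largest} factor, so that three factors survive until we reach $\bbP^1\times\bbP^1\times\bbP^1$. In this way the two-factor theorem is bypassed. We do not reprove it, nor the cases of degree two in \cite{Ba24}.

\section{Tools and Background}\label{sec:tools}

The ground field is algebraically closed of characteristic zero.

\begin{notation}
For $\bfa=(a_1,\dots,a_k)$, put $\bfa(j)=(a_1-j,a_2,\dots,a_k)$, as in \cite{ABGO}.
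\begin{itemize}
\item We set $X=\bbP^\bfn$ and $n=\dim X=n_1+\dots+n_k$. We fix a divisor $H\cong\bbP^{\bfn(1)}$ of $X$, the preimage of a hyperplane of the first factor.
\item $V_\bfd$ is the vector space of forms of multidegree $\bfd$ on $X$. Its dimension is $N_{\bfn,\bfd}=\prod_{i=1}^k\binom{n_i+d_i}{d_i}$. The subspace of forms vanishing on a scheme $Z$ is $V_\bfd(Z)$.
\item For $Y\in\{X,H\}$, a \emph{double point of $Y$} is the subscheme of $Y$ defined by the square of the ideal of a point. Its length is $n+1$ if $Y=X$, and $n$ if $Y=H$. A form on $Y$ vanishing on it is \emph{singular} at the point.
\end{itemize}
\end{notation}

The secant variety $\sigma_m(\SV_\bfn^\bfd)$ is the closure of the union of the spans of $m$ points of $\SV_\bfn^\bfd$. One calls $\SV_\bfn^\bfd$ \emph{$m$-defective} if
\[
\codim\sigma_m(\SV_\bfn^\bfd)>\max\{0,\;N_{\bfn,\bfd}-(n+1)m\};
\]
otherwise the two sides are equal. We use Terracini's lemma in its dual form.

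\begin{lemma}[Terracini, \cite{Te}]
If $Z$ is a union of $m$ general double points of $X$, then $\codim\sigma_m(\SV_\bfn^\bfd)=\dim V_\bfd(Z)$.
\end{lemma}

\begin{remark}\label{rmk:critical}
Independent conditions stay independent when a point is removed, and the equality $V_\bfd(Z)=0$ persists when a point is added. So non-defectivity need only be checked when $m$ is the floor or the ceiling of $N_{\bfn,\bfd}/(n+1)$. For these values, $|N_{\bfn,\bfd}-(n+1)m|\le n$.
\end{remark}

The next statement is the differential Horace lemma of Alexander and Hirschowitz \cite{AH} for double points. We include a direct proof.

\begin{lemma}\label{lem:horace}
Let $p_1,\dots,p_r\in X$ and $x_1,\dots,x_s,y_1,\dots,y_\epsilon\in H$ be general. Assume that no nonzero form of multidegree $\bfd$ on $H$ is singular at all the $x_i$ and vanishes at all the $y_j$. Let $R$ consist of the double points of $X$ at the $p_l$, the double points of $H$ at the $y_j$, and the simple points $x_i$. Then
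\[
\codim\sigma_{r+s+\epsilon}(\SV_\bfn^\bfd)\le\dim V_{\bfd(1)}(R).
\]
\end{lemma}

\begin{proof}
Work in a standard affine chart with coordinates $(t,z)$ in which $H=\{t=0\}$. Fix a scalar $\lambda\ne0$. Each $F\in V_\bfd$ can be written uniquely as
\[
F=\lambda^3f(z)+t\,g(t,z),
\]
where $f$ is a form of multidegree $\bfd$ on $H$ and $g\in V_{\bfd(1)}$. The form $F$ is singular at the points $p_l$, $(0,x_i)$ and $(\lambda^2,y_j)$ if and only if
\begin{align*}
&\lambda^3f+tg=0,\quad \mathrm{d}(\lambda^3f+tg)=0 &&\text{at each } p_l,\\
&f=0,\quad \mathrm{d}_zf=0,\quad g=0 &&\text{at each } (0,x_i),\\
&f-\lambda\,\partial_tg=0,\quad g+\lambda^2\partial_tg=0,\quad \lambda\,\mathrm{d}_zf+\mathrm{d}_zg=0 &&\text{at each } (\lambda^2,y_j).
\end{align*}
Here the last row lists the values of $\lambda^{-3}(F-t\,\partial_tF)$, $\partial_tF$ and $\lambda^{-2}\mathrm{d}_zF$.

These are linear equations in $(f,g)$ whose coefficients are polynomials in $\lambda$. At $\lambda=0$ they say that $f$ is singular at the $x_i$ and vanishes at the $y_j$, so that $f=0$, and that $g\in V_{\bfd(1)}(R)$. By semicontinuity, the solution space for general $\lambda$ has dimension at most $\dim V_{\bfd(1)}(R)$. The same bound therefore holds for the forms singular at $r+s+\epsilon$ general points.
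\end{proof}

\section{The stationarity lemma for two kinds of points}\label{sec:stationarity}

In this section $n\ge2$, the $d_i$ are any positive integers, and $Y\in\{X,H\}$. Write $W(r,e)=V_\bfd(Z)$, where $Z$ is a general union of $r$ double points of $X$ and $e$ double points of $Y$. The number of conditions imposed by one more general double point of $Y$ is
\[
\delta(r,e)=\dim W(r,e)-\dim W(r,e+1).
\]

The exchange of points in the next proof comes from \cite{Ad,Ne} and \cite[Section~3]{BC}. The differences are that $Z$ mixes two kinds of points, and that we need an irreducible representation only after restricting to $Y$.

\begin{lemma}\label{lem:stationarity}
The function $\delta$ is non-increasing in each variable. If $1\le\delta(r,e)\le\dim Y$, then $\delta(r+1,e)<\delta(r,e)$ or $\delta(r,e+1)<\delta(r,e)$.
\end{lemma}

\begin{proof}
Fix a general double point of $Y$, and let $J$ be the space of sections of $\oo(\bfd)$ on it, so that $\dim J=\dim Y+1$. Let $A(Z)\subseteq J$ be the image of $V_\bfd(Z)$. For a general $Z$ of type $(r,e)$ we have $\dim A(Z)=\delta(r,e)$. Enlarging $Z$ can only shrink $A(Z)$, which proves the first claim.

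Suppose that $\delta(r+1,e)=\delta(r,e+1)=\delta(r,e)\ge1$. Let $Z$ be general of type $(r,e)$, and obtain $Z'$ by replacing one of its points with a general point of the same kind. Then $Z\cup Z'$ is general of type $(r+1,e)$ or $(r,e+1)$. The space $A(Z\cup Z')$ lies in both $A(Z)$ and $A(Z')$, and all three have the same dimension. Hence $A(Z)=A(Z')$. Replacing the points one at a time, we find that $A(Z)$ is a fixed subspace $A\ne0$ for all $Z$ in a dense open set $\mathcal U\subseteq X^r\times Y^e$.

Let $G$ be the stabilizer of $Y$ in $\prod_i\mathrm{GL}_{n_i+1}$. It is connected. The forms of multidegree $\bfd$ on $Y$ are an irreducible $G$-module, because they are a tensor product of symmetric powers and $G$ acts through the product of the full linear groups of the factors of $Y$. Pick $Z\in\mathcal U$ and $F\in V_\bfd(Z)$ with $F|_Y\ne0$. For general $\gamma\in G$ we have $\gamma Z\in\mathcal U$, so $\gamma F\in V_\bfd(\gamma Z)$ maps into $A$. This is a closed condition on $\gamma$, so it holds for every $\gamma\in G$. By irreducibility, the restrictions $(\gamma F)|_Y$ span all forms of multidegree $\bfd$ on $Y$. These surject onto $J$, since $\oo_Y(\bfd)$ is very ample. Thus $A=J$ and $\delta(r,e)=\dim Y+1$.
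\end{proof}

The case $Y=X$ gives the bound of \cite{BC}, with a slightly better constant.

\begin{corollary}\label{cor:X}
If $|N_{\bfn,\bfd}-(n+1)m|\ge\binom n2$, then $\SV_\bfn^\bfd$ is not $m$-defective.
\end{corollary}

\begin{proof}
Let $\delta_i$ be the number of new conditions imposed by the $i$-th general double point of $X$. By Lemma~\ref{lem:stationarity} we have $\delta_{i+1}\le\delta_i$, strictly if $1\le\delta_i\le n$. Put
\[
\alpha=\sum_{i>m}\delta_i=\codim\sigma_m(\SV_\bfn^\bfd),\qquad \beta=\sum_{i\le m}(n+1-\delta_i),
\]
so that $\alpha-\beta=N_{\bfn,\bfd}-(n+1)m$. If $\SV_\bfn^\bfd$ is $m$-defective, then $\alpha,\beta\ge1$, and so $n\ge\delta_m>\delta_{m+1}\ge1$. The nonzero terms of each sum are then distinct elements of $\{1,\dots,n-1\}$. Hence $1\le\alpha,\beta\le\binom n2$ and $|\alpha-\beta|<\binom n2$.
\end{proof}

The case $Y=H$ handles the double points of $H$ produced by Lemma~\ref{lem:horace}.

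\begin{corollary}\label{cor:H}
Let $Y=H$, and assume that restriction to $H$ is injective on $W(r,e)$. If $\dim W(r,e)\ge n(n-1)$, then $\delta(r,e)=n$.
\end{corollary}

\begin{proof}
Suppose that $\delta(r,e)\le n-1$. By Lemma~\ref{lem:stationarity}, adding at most $n-2$ double points of suitable kinds leads to a pair $(r',e')$ with $\delta(r',e')\le1$. On the other hand,
\[
\dim W(r',e')\ge n(n-1)-(n-2)(n+1)=2.
\]
Two independent forms in $W(r',e')\subseteq W(r,e)$ remain independent on $H$. Their ratio is a non-constant rational function on $H$, so it has nonzero differential at a general point. This gives $\delta(r',e')\ge2$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use induction on $n\ge3$, for all $k\ge3$ and all admissible $\bfd$ at once. Order the factors so that $n_1$ is the largest of the $n_i$. By Remark~\ref{rmk:critical}, we may fix $m$ such that
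\[
v=N_{\bfn,\bfd}-(n+1)m\quad\text{satisfies}\quad|v|\le n,
\]
and we must show that $\codim\sigma_m(\SV_\bfn^\bfd)\le\max\{0,v\}$.

Let $N_0=N_{\bfn(1),\bfd}$ and $N_1=N_{\bfn(1),\bfd(1)}$ be the dimensions of the spaces of forms of multidegree $\bfd$ and $\bfd(1)$ on $H$. Define integers $s$, $\epsilon$ and $r$ by
\[
N_0=ns+\epsilon,\qquad1\le\epsilon\le n,\qquad r=m-s-\epsilon.
\]
Lemma~\ref{lem:numbers} in the appendix checks the two inequalities
\begin{equation}\label{eq:numbers}
v+s+n\ge n(n-1)\qquad\text{and}\qquad N_1-(v+s+n\epsilon)\ge\binom n2.
\end{equation}
Since $N_{\bfn,\bfd}=N_0+N_{\bfn,\bfd(1)}$ and $N_{\bfn,\bfd(1)}=N_1+N_{\bfn,\bfd(2)}$, they give
\begin{align}
N_{\bfn,\bfd(1)}-(n+1)r&=v+s+n\epsilon\ge\tbinom n2,\label{eq:sub}\\
(n+1)r-N_{\bfn,\bfd(2)}&=N_1-(v+s+n\epsilon)\ge\tbinom n2.\label{eq:super}
\end{align}
In particular $r>0$. We apply Lemma~\ref{lem:horace} with these $r$, $s$ and $\epsilon$.

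\begin{enumerate}
\item \emph{The hypothesis on $H$ holds.} The embedding of $H$ in multidegree $\bfd$ is not $s$-defective. Indeed, if $n=3$, then $H=\bbP^1\times\bbP^1$ and $N_0-3s=\epsilon\ge\binom22$, so Corollary~\ref{cor:X} applies to $H$. If $n\ge4$, then either $n_1\ge2$ or $X=(\bbP^1)^n$. In both cases $H$ has at least three factors of positive dimension, and the inductive hypothesis applies. So the forms on $H$ singular at $s$ general points make up a space of dimension $\epsilon$, and only its zero element vanishes at $\epsilon$ further general points.

\item \emph{The double points of $X$.} Let $W\subseteq V_{\bfd(1)}$ be the space of forms singular at $r$ general points of $X$. By \eqref{eq:sub} and Corollary~\ref{cor:X},
\[
\dim W=v+s+n\epsilon.
\]
If an element of $W$ vanishes on $H$, dividing it by the equation of $H$ gives a form in $V_{\bfd(2)}$ singular at the same $r$ points. That form is zero by \eqref{eq:super} and Corollary~\ref{cor:X}, which applies because $d_1-2\ge1$. Thus restriction to $H$ is injective on $W$.

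\item \emph{The points of $H$.} Impose $\epsilon$ general double points of $H$ on $W$, one at a time. Before each step the dimension is at least $v+s+n\ge n(n-1)$. By Corollary~\ref{cor:H} in multidegree $\bfd(1)$, each step lowers it by exactly $n$. We are left with a space of dimension $v+s$ on which restriction to $H$ is injective. Imposing $s$ general simple points of $H$ therefore gives $\dim V_{\bfd(1)}(R)=\max\{0,v\}$.
\end{enumerate}
By Lemma~\ref{lem:horace}, $\codim\sigma_m(\SV_\bfn^\bfd)\le\max\{0,v\}$. \qed

\appendix
\section{Numerical Computations}

\begin{lemma}\label{lem:numbers}
In the setting of Section~\ref{sec:proof}, the inequalities \eqref{eq:numbers} hold.
\end{lemma}

\begin{proof}
If $n=3$ and $d_2=d_3=3$, then $N_0=N_1=16$, $s=5$ and $\epsilon=1$. Also $v=0$, because $4$ divides $N_{\bfn,\bfd}$. The inequalities read $8\ge6$ and $8\ge3$.

In every other case we claim that $N_0>n^2(n-1)$. For $n=3$ we have $N_0=(d_2+1)(d_3+1)\ge20>18$. For $n\ge4$, put $\varphi(a)=\binom{a+3}{3}$. If $a,b\ge1$, then $(a+i)(b+i)\ge(1+i)(a+b-1+i)$ for $i=1,2,3$, and so
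\[
\varphi(a)\varphi(b)\ge4\varphi(a+b-1)\ge\varphi(a+b).
\]
Now $H$ has dimension $n-1$ and at least three factors of positive dimension. Merge factors by $\varphi(a)\varphi(b)\ge\varphi(a+b)$ until three remain, and then use the first inequality twice. This yields
\[
N_0\ge16\,\varphi(n-3)=\tfrac83\,n(n-1)(n-2)>n^2(n-1),
\]
as claimed.

Since $ns\ge N_0-n$, the claim gives $s\ge n(n-1)$. As $v\ge-n$, the first inequality of \eqref{eq:numbers} follows. For the second, $d_1\ge3$ and $n_1\le n-2$ imply
\[
N_1=\frac{d_1}{n_1+d_1-1}\,N_0\ge\frac{3}{n_1+2}\,N_0\ge\frac3n\,N_0=3s+\frac{3\epsilon}{n}.
\]
Using $\epsilon\le n$ and $v\le n$, we conclude that
\[
N_1-(v+s+n\epsilon)\ge2s-\Bigl(n-\frac3n\Bigr)\epsilon-v\ge n^2-3n+3=\binom n2+\binom{n-2}2.\qedhere
\]
\end{proof}

\end{document}
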